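# The Atiyah–Hirzebruch and Serre Spectral Sequences with Arbitrary Coefficients in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Our aim in this paper is to remove the truncatedness hypothesis from the Atiyah–Hirzebruch and Serre spectral sequences in *homotopy type theory* (HoTT). For homology we construct both spectral sequences with no hypothesis at all. For cohomology we determine exactly which axioms are needed.

Following an idea of Shulman [Shu13], van Doorn [vD, Section 5.4] constructed spectral sequences
$$\tilde H^p(X;\lambda x.\,\pi_{-q}(Yx))\Rightarrow \tilde H^{p+q}(X;\lambda x.\,Yx),$$
$$H^p(B;\lambda b.\,H^q(Fb;Y))\Rightarrow H^{p+q}((b:B)\times Fb;Y).$$
He assumes that the coefficient spectra are $k$-truncated for a fixed $k$, or else that the base satisfies a finite-dimensionality condition called weak pointed choice. He suggests that another notion of convergence might allow more general coefficients. Recently Kryazhev [Kry] proved that the cohomological Serre spectral sequence is multiplicative.

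Less is known about homology. Graham [Gra] showed that a prespectrum defines a homology theory, and Christensen and Scoccola [CS] proved the Hurewicz theorem. A plan for the homological spectral sequences, with coefficients bounded both above and below, appears in [vD, Section 5.5]. It depends on several unproved statements about spectra, and to our knowledge it has not been completed.

Our first main result (Theorems 5.7 and 5.9) gives these spectral sequences. For **every** type $X$ and **every** family of prespectra $Y$ over it, there is a natural, strongly convergent spectral sequence
$$E^2_{p,q}=H_p(X;\lambda x.\,\pi_q(Yx))\Rightarrow H_{p+q}(X;Y).$$
There is likewise a Serre spectral sequence for every family of types, with coefficients in any family of prespectra over the total space. The proof uses neither choice, excluded middle, nor Whitehead's principle.

Our second main result (Theorem 4.6) concerns cohomology. The two cohomological spectral sequences converge conditionally, in the sense of Boardman [Boa], for all coefficients **if and only if** the following two principles hold:

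- a spectrum with trivial homotopy groups is trivial;
- a countable product of connective spectra is connective.

Each principle fails in some $\infty$-topos. Changing the notion of convergence does not help: both principles already follow from the assertion that a zero diagonal on the second page forces the corresponding cohomology group to vanish (Theorem 4.7).

The classical parametrized spectral sequences can be found in [MS], and filtering by connective covers is also classical [Dug]. Our use of the Freudenthal and Blakers–Massey theorems follows Graham's treatment of unparametrized homology. The sufficiency of the two principles is an adaptation of Milnor's $\lim^1$ argument [Mil], and is close to a criterion of Anel and Barton for Postnikov completeness of an $\infty$-topos [AB]. The idea that cohomology detects failures of choice is due to Blass [Bla]. Our proofs have not been formalized.

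### Contents

Section 2 lists the results we use, and Section 3 treats convergence of exact couples. We discuss cohomology in Section 4 and homology in Section 5. These two sections are independent of each other. Section 6 contains some applications.

## 2 Preliminaries

We work in the type theory of [UF], in a universe closed under pushouts and truncations. As in [vD], we write $(x:X)\to Px$ and $(x:X)\times Px$ for dependent function and pair types, and $\to^*$ for pointed maps.

A diagram of pointed maps *commutes* if it is filled by a pointed homotopy. For families we mean a dependent function giving such a homotopy at each point. Functors and natural transformations are understood up to such homotopies, with no higher coherence.

### 2.1 Pointed Types

A pointed type is *$m$-connective* if it is $(m-1)$-connected. This is no condition when $m\le0$. A map is $n$-connected if its fibers are. We write $C_f$ for the cofiber of $f:A\to B$, and call $A\to B\to C$ a *cofiber sequence* if $C$ is equivalent to $C_f$ under $B$.

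We use the long exact sequence of homotopy groups and the following known facts.

**(P1)** Pushouts and sequential colimits commute with pushouts and with $(x:X)\times(-)$. For pushouts with pushouts this is the $3\times3$ lemma [Bru, Section 1.8], and sequential colimits are built from pushouts and pair types. The $n$-connected maps are closed under cobase change, and a fiberwise $n$-connected map is $n$-connected on total spaces [UF, RSS].

**(P2)** An $n$-connected pointed map is bijective on $\pi_t$ for $t\le n$ and surjective on $\pi_{n+1}$. The converse holds for maps between connected types [UF, Chapter 8].

**(P3)** If $A$ is $m$-connective with $m\ge1$, then $\eta:A\to\Omega\Sigma A$ is $(2m-2)$-connected (Freudenthal [UF, Section 8.6]). If $A\to B$ is $a$-connected and $A\to C$ is $b$-connected, then the map from $A$ to the pullback of $B\to B+_AC\leftarrow C$ is $(a+b)$-connected (Blakers–Massey [FFLL]).

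**(P4)** For a sequence of pointed types, the canonical map $\operatorname{colim}_l\pi_t(A_l)\to\pi_t(\operatorname{colim}_lA_l)$ is an isomorphism [SDR].

**(P5)** If $m\ge2$, $C$ is $m$-connective and $G$ is an abelian group, then $\pi_m:(C\to^*K(G,m))\to\operatorname{Hom}(\pi_mC,G)$ is an equivalence. This is [vD, Section 4.2] applied to $\|C\|_m$.

**(P6)** In the Puppe sequence
$$A\xrightarrow{f}B\to C_f\xrightarrow{\delta}\Sigma A\xrightarrow{\Sigma f}\Sigma B$$
any two consecutive maps form a cofiber sequence. This follows by pasting pushouts; the usual sign is absorbed by a self-equivalence of $\Sigma B$. A commuting square from $f$ to $f'$ induces a map $C_f\to C_{f'}$ and a commuting ladder of Puppe sequences.

### 2.2 Connective Covers and Spectra

For a pointed type $A$, let $A\langle m\rangle$ be the fiber of $A\to\|A\|_{m-1}$ when $m\ge1$, and $A$ itself when $m\le0$. It is $m$-connective and has the same $\pi_t$ as $A$ for $t\ge m$. If $C$ is $m$-connective, then
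$$(C\to^*A\langle m\rangle)\to(C\to^*A)$$
is an equivalence, since for $m\geq 1$ the type $C\to^*\|A\|_{m-1}$ is contractible. In particular, two maps $C\to^*A\langle m\rangle$ agree if they agree in $A$.

This makes $\langle m\rangle$ a functor and gives natural maps $A\langle m+1\rangle\to A\langle m\rangle$. By the adjunction $\Sigma\dashv\Omega$, the map $\Omega(A\langle m+1\rangle)\to\Omega A$ has the same universal property as $(\Omega A)\langle m\rangle\to\Omega A$. We obtain natural equivalences
$$(\Omega A)\langle m\rangle\simeq^*\Omega(A\langle m+1\rangle),\tag{2.1}$$
compatible with the maps that lower $m$.

A *prespectrum* is a $\mathbb Z$-indexed sequence of pointed types with pointed maps $e_k:Y_k\to\Omega Y_{k+1}$. It is a *spectrum* if all $e_k$ are equivalences. A map of prespectra is a sequence of pointed maps commuting with the $e_k$. We put $\pi_nY:\equiv\operatorname{colim}_k\pi_{n+k}(Y_k)$, where $n+k\ge2$.

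A spectrum is *connective* if $\pi_nY=0$ for $n<0$, or equivalently if each $Y_k$ is $k$-connective. We write $HG$ for the Eilenberg–MacLane spectrum, and $\Sigma^sY$ for the spectrum with levels $Y_{k+s}$. For a spectrum $Y$, (2.1) gives spectra
$$Y\langle q\rangle_k:\equiv Y_k\langle q+k\rangle$$
and maps of spectra $Y\langle q+1\rangle\to Y\langle q\rangle\to Y$.

## 3 Exact Couples

The algebra in this section is due to Massey [Mas] and Boardman [Boa]. We include the convergence proofs in order to keep track of choice.

**Definition 3.1.** An *exact couple* consists of abelian groups $D_{n,q}$ and $E_{n,q}$ for $n,q:\mathbb Z$, homomorphisms $i:D_{n,q+1}\to D_{n,q}$, and exact sequences
$$D_{n,q+1}\xrightarrow{i}D_{n,q}\xrightarrow{j}E_{n,q}\xrightarrow{\partial}D_{n-1,q+1}\xrightarrow{i}D_{n-1,q}.\tag{3.1}$$

Once $D$ and $i$ are given, the sequences (3.1) can be constructed separately for each $(n,q)$. We will rely on this in Section 5.

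For $r\ge2$ define subgroups of $E_{n,q}$ by
$$\mathcal Z^r:\equiv\partial^{-1}(\operatorname{im}i^{r-2}),\qquad\mathcal B^r:\equiv j(\ker i^{r-2}).$$
The associated spectral sequence has pages $E^r:\equiv\mathcal Z^r/\mathcal B^r$, so that $E^2=E$. Its differential $E^r_{n,q}\to E^r_{n-1,q+r-1}$ sends $[e]$ to $[jy]$, where $\partial e=i^{r-2}y$. The result does not depend on $y$, so no choice is involved.

Put $\mathcal Z^\infty:\equiv\bigcap_r\mathcal Z^r$, $\mathcal B^\infty:\equiv\bigcup_r\mathcal B^r$ and $E^\infty:\equiv\mathcal Z^\infty/\mathcal B^\infty$. The *abutment* is
$$G_n:\equiv\operatorname{colim}_{q\to-\infty}D_{n,q}.$$
It is the union of the subgroups $\mathcal F_q:\equiv\operatorname{im}(D_{n,q}\to G_n)$. There is a natural isomorphism
$$\mathcal F_q/\mathcal F_{q+1}\cong(\ker\partial)/\mathcal B^\infty\subseteq E^\infty_{n,q},$$
because both groups are the quotient of $D_{n,q}$ by $\operatorname{im}i+\ker(D_{n,q}\to G_n)$.

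**Definition 3.2.** The spectral sequence converges

- *strongly* if $\mathcal Z^\infty=\ker\partial$ everywhere, so that $\mathcal F_q/\mathcal F_{q+1}\cong E^\infty_{n,q}$, and each map $G_n\to\lim_qG_n/\mathcal F_q$ is an isomorphism;
- *finitely* if in addition the filtration of each $G_n$ is finite and the pages are eventually constant at each position;
- *conditionally* if for every $n$ the endomorphism $1-i$ of $\prod_{q\ge0}D_{n,q}$, given by $(x_q)\mapsto(x_q-ix_{q+1})$, is bijective.

Finite convergence is the notion used in [vD]. The kernel of $1-i$ is $\lim_qD_{n,q}$.

We call the couple *bounded* if there are integers $b_n$ with $D_{n,q}=0$ for $q>b_n$. We call it *stable* if there are integers $a_n$ such that $i:D_{n,q+1}\to D_{n,q}$ is bijective for $q<a_n$.

**Lemma 3.3.** *A bounded exact couple converges strongly, and $\mathcal Z^r_{n,q}=\ker\partial$ when $q+r-1>b_{n-1}$. If it is also stable, it converges finitely.*

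*Proof.* For such $r$ the group $D_{n-1,q+r-1}$ vanishes, so $\mathcal Z^r=\ker\partial$. Also $\mathcal F_q=0$ for $q>b_n$. This gives strong convergence. In the stable case $\mathcal F_{a_n}=G_n$, and the kernel of $i^{r-2}$ on $D_{n,q}$ is independent of $r$ once $q-r+2\le a_n$. ∎

By *dependent choice* we mean that for every tower of surjections of sets $S_0\leftarrow S_1\leftarrow\cdots$, the map $\lim S\to S_0$ is surjective. It implies countable choice for sets.

**Lemma 3.4.** *Assume dependent choice. Suppose that a stable exact couple converges conditionally, and that at each position $\mathcal Z^r=\mathcal Z^\infty$ for some $r$. Then it converges strongly.*

*Proof.* Fix $n$ and let $Q_q:\equiv\bigcap_t\operatorname{im}i^t\subseteq D_{n,q}$. The map $\partial$ sends $\mathcal Z^{t+2}_{n+1,q}$ onto $\operatorname{im}i^t\cap\ker i\subseteq D_{n,q+1}$. By hypothesis there is therefore a $t$ with $\operatorname{im}i^t\cap\ker i\subseteq Q_{q+1}$.

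Given $x\in Q_q$, take $y\in\operatorname{im}i^t$ with $iy=x$. For each $t'\ge t$ there is $y'\in\operatorname{im}i^{t'}$ with $iy'=x$. Then $y-y'\in Q_{q+1}$, so $y\in\operatorname{im}i^{t'}$. Thus $y\in Q_{q+1}$, and $Q_{q+1}\to Q_q$ is surjective. Since $\lim_qD_{n,q}=0$, dependent choice gives $Q_q=0$. It follows that $\mathcal Z^\infty=\ker\partial$ everywhere, and by stability that $\bigcap_q\mathcal F_q=0$.

Finally, represent an element of $\lim_qG_n/\mathcal F_q$ by elements $x_q\in G_n$ for $q\ge0$. Choose $d_q\in D_{n,q}$ mapping to $x_{q+1}-x_q$, and solve $d_q=c_q-ic_{q+1}$. If $\bar c_q$ is the image of $c_q$ in $G_n$, then $x_q+\bar c_q$ is independent of $q$ and is the required preimage. ∎

## 4 Spectral Sequences for Cohomology

Let $X$ be a pointed type. For a family $P$ of pointed types over $X$, write $\Gamma P:\equiv(x:X)\to^*Px$. The functor $\Gamma$ preserves fiber sequences and commutes naturally with $\Omega$ [vD, Section 2.2.5]. It therefore takes a family of spectra $Y$ to a spectrum, and one defines
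$$\tilde H^n(X;Y):\equiv\pi_{-n}(\Gamma Y)\cong\|\Gamma Y_n\|_0.$$
Unreduced cohomology uses all sections, and is the special case in which a disjoint basepoint is added to $X$. A family of abelian groups $A$ stands for $\lambda x.\,H(Ax)$. We apply operations to families pointwise, so $\pi_qY$ means $\lambda x.\,\pi_q(Yx)$.

**Lemma 4.1.** *For every family of spectra $Y$ over $X$ there is a stable exact couple with*
$$D_{n,q}=\tilde H^{-n}(X;Y\langle q\rangle),\qquad E_{n,q}=\tilde H^{q-n}(X;\pi_qY),\qquad G_n=\tilde H^{-n}(X;Y).$$

*Proof.* The maps $i$ are induced by $Y\langle q+1\rangle\to Y\langle q\rangle$. Given $(n,q)$, take the least $k$ with $n+k\ge3$ and $m:\equiv q+k\ge2$. Apply $\Gamma$ to the fiber sequences
$$Y_k\langle m+1\rangle\to Y_k\langle m\rangle\to K(\pi_qY,m).$$
The long exact sequence in degrees $n+k$ and $n+k-1$ gives (3.1). For $q\le n$ we have $Y\langle q\rangle_{-n}=Y_{-n}$, which proves stability and identifies $G_n$. ∎

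Writing $E_r^{p,q}$ for $E^r_{-p-q,-q}$, we obtain the *Atiyah–Hirzebruch spectral sequence*, with
$$E_2^{p,q}=\tilde H^p(X;\pi_{-q}Y).$$
Given a family of types $F$ over $B$ and a spectrum $Y$, the *Serre spectral sequence* is the unreduced version for the family $\lambda b.\,(Fb\to Y)$, as in [vD]. Its second page is $H^p(B;\lambda b.\,H^q(Fb;Y))$, and by currying its abutment is $H^{p+q}((b:B)\times Fb;Y)$.

**Remark 4.2.** If every $Yx$ is $k$-truncated, then $D_{n,q}=0$ for $q>k$. Weak pointed choice says that, for some $N$, the functor $\Gamma$ takes $N$-connected families to connected types. In that case $D_{n,q}=0$ for $q>n+N$. Hence Lemma 3.3 recovers both convergence theorems of [vD, Section 5.4].

To go further we need two principles.

**Definition 4.3.**

- **(SW)** *Stable Whitehead principle.* A spectrum whose homotopy groups all vanish is levelwise contractible.
- **(SC)** *Stable countable choice.* If $M_0,M_1,\ldots$ are connective spectra, then their levelwise product $\prod_sM_s$ is connective.

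The first follows from Whitehead's principle, and the second from countable choice for families of arbitrary types.

**Lemma 4.4.** *Assume (SC). For any sequence of spectra, the canonical map $\pi_n(\prod_sM_s)\to\prod_s\pi_nM_s$ is an isomorphism.*

*Proof.* Consider the unreduced exact couple of the family $M$ over $\mathbb N$. Applying (SC) to the spectra $\Sigma^{-q}(M_s\langle q\rangle)$ shows that $D_{n,q}=0$ for $q>n$. So
$$j:\pi_n\Big(\prod_sM_s\Big)=D_{n,n}\to E_{n,n}=\prod_s\pi_nM_s$$
is bijective. It is induced by maps on the individual factors, so it commutes with the projections and is the canonical map. ∎

For a pointed map $\tau:R\to^*R$, let $\operatorname{Fix}(\tau):\equiv(w:R)\times(\tau w=w)$ be the pointed equalizer of $\tau$ and the identity.

**Lemma 4.5.** *We have $\Omega\operatorname{Fix}(\tau)\simeq^*\operatorname{Fix}(\Omega\tau)$, and for a family of such maps $\Gamma\operatorname{Fix}(\tau)\simeq^*\operatorname{Fix}(\Gamma\tau)$. In degrees at least $2$ there is a long exact sequence*
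$$\cdots\to\pi_t\operatorname{Fix}(\tau)\to\pi_tR\xrightarrow{1-\tau}\pi_tR\to\pi_{t-1}\operatorname{Fix}(\tau)\to\cdots.$$

*Proof.* The functors $\Omega$ and $\Gamma$ preserve pointed equalizers, by the description of paths in pair types and by pointed function extensionality. The type $\operatorname{Fix}(\Omega\tau)$ is the fiber of the map $w\mapsto w\cdot(\Omega\tau(w))^{-1}$ on $\Omega R$. By the Eckmann–Hilton argument this map induces $1-\tau$ on the homotopy groups of $\Omega R$ in positive degrees. Now take its long exact sequence. ∎

**Theorem 4.6** (Convergence for arbitrary coefficients). *The following are equivalent.*

1. *(SW) and (SC) hold.*
2. *The Atiyah–Hirzebruch spectral sequence converges conditionally for every pointed type $X$ and every family of spectra over $X$.*
3. *The Serre spectral sequence converges conditionally for every type $B$, every family of types over $B$, and every spectrum $Y$.*

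*If these statements and dependent choice hold, then each of these spectral sequences converges strongly whenever the differentials leaving each position are eventually zero.*

*Proof.* **(1) implies (2).** For $x:X$ let
$$Rx:\equiv\prod_{q\ge0}(Yx)\langle q\rangle.$$
Let $\tau:Rx\to Rx$ be the map whose $q$-th component is the $(q+1)$-st projection followed by $(Yx)\langle q+1\rangle\to(Yx)\langle q\rangle$. It is a map of spectra, since its components are and $\Omega$ preserves products.

By Lemma 4.4, $\pi_n(Rx)$ is the finite product $\prod_{0\le q\le n}\pi_n(Yx)$. The map $\tau$ acts on it by shifting, so $\tau$ is nilpotent and $1-\tau$ is bijective. By Lemma 4.5, the types $\operatorname{Fix}(\tau_k)$ form a spectrum whose homotopy groups vanish. By (SW) they are contractible.

This holds for all $x$, so $\operatorname{Fix}(\Gamma\tau_k)$ is contractible for every $k$. By Lemma 4.5 again, $1-\tau$ is bijective on
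$$\pi_n(\Gamma R)\cong\pi_n\Big(\prod_{q\ge0}\Gamma(Y\langle q\rangle)\Big)\cong\prod_{q\ge0}D_{n,q},$$
where the last step is Lemma 4.4. This isomorphism is given by the projections, so it identifies $1-\tau$ with $1-i$.

**(2) implies (3).** The Serre spectral sequence is a special case.

**(3) implies (SW).** Taking all fibers to be $\mathbf 1$, we find
$$\lim_qH^{-n}(X;Y\langle q\rangle)=0\tag{4.1}$$
for every type $X$, spectrum $Y$ and integer $n$. If all homotopy groups of $Y$ vanish, then each $Y_k$ is $m$-connective for every $m$. Thus $Y\langle q\rangle\to Y$ is always an equivalence, and (4.1) says that $H^*(X;Y)=0$. For $X:\equiv Y_k$, the identity of $Y_k$ is then merely equal to the constant map. So $Y_k$ is contractible.

**(3) implies (SC).** Let the $M_s$ be connective. Fix $n<0$ and put
$$k:\equiv2-n,\qquad X:\equiv(s:\mathbb N)\times\mathbb S^s,\qquad Y:\equiv\prod_t\Sigma^tM_t.$$
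The tower in (4.1) consists of the groups
$$\pi_2\big((s:\mathbb N)\to\mathbb S^s\to Y_k\langle q+k\rangle\big).$$
We pass to a subtower in two steps.

First, over the $s$-th sphere replace $Y_k$ by its factor $(M_s)_{k+s}$. This factor is a pointed retract of $Y_k$ because $\mathbb N$ has decidable equality.

Second, replace maps out of $\mathbb S^s$ by pointed maps. This is injective on homotopy groups, because the pointed maps form the fiber of evaluation at the basepoints, and evaluation has a section given by constant maps.

Both steps are natural in $q$. By (2.1), the resulting subtower is
$$D'_q=\pi_2\Big(\prod_s\Omega^s\big((M_s)_{k+s}\langle q+k\rangle\big)\Big)\cong\pi_n\Big(\prod_sM_s\langle q-s\rangle\Big).$$
The map $M_s\langle q-s\rangle\to M_s$ is an equivalence for $s\ge q$. For the finitely many $s<q$, both sides have trivial $\pi_n$. Hence the maps $D'_q\to\pi_n(\prod_sM_s)$ are isomorphisms, and they are compatible as $q$ varies. So $\pi_n(\prod_sM_s)\cong\lim_qD'_q$, which vanishes by (4.1).

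The last assertion of the theorem is Lemma 3.4. ∎

The necessity of the two principles does not depend on our exact couple or on Boardman's definition. Consider the following statement, which mentions neither.

**(V)** For every type $X$, family of spectra $Y$ over $X$ and integer $n$: if $H^p(X;\pi_{-q}Y)=0$ whenever $p+q=n$, then $H^n(X;Y)=0$.

**Theorem 4.7.** *(V) implies (SW) and (SC). Under dependent choice the converse holds.*

*Proof.* Assume (V). If a spectrum $Y$ has trivial homotopy groups, then $H^*(X;Y)=0$ for all $X$, and (SW) follows as before.

For (SC) we use (V) twice. Let $A_0,A_1,\ldots$ be abelian groups. Over $X:\equiv(s:\mathbb N)\times\mathbb S^s$ consider the family $Y(s,z):\equiv\Sigma^sHA_s$. The family $\pi_sY$ is zero for $s<0$. For $s\ge0$ it is $A_s$ on the $s$-th sphere and zero elsewhere. Thus
$$H^p(X;\pi_sY)\cong H^p(\mathbb S^s;A_s),$$
which vanishes for $p>s$ [vD, Section 5.6]. By (V), $H^n(X;Y)=0$ for $n>0$. Restricting to pointed maps out of the spheres, as in the previous proof, exhibits $H^n(\mathbb N;A)$ as a subgroup of this group. So
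$$H^n(\mathbb N;A)=0\quad\text{for all }n>0\text{ and all families }A.\tag{4.2}$$

Now let $M$ be a family of connective spectra over $\mathbb N$. If $p+q>0$, then $p>0$ or $\pi_{-q}M=0$. In either case $H^p(\mathbb N;\pi_{-q}M)=0$. By (V), the group $\pi_{-n}(\prod_sM_s)=H^n(\mathbb N;M)$ vanishes for $n>0$.

For the converse, the hypothesis of (V) makes every map $i:D_{-n,q+1}\to D_{-n,q}$ surjective. The limit of this tower is zero by Theorem 4.6. By dependent choice all its terms are zero. ∎

**Remark 4.8.** Under the interpretation of HoTT in $\infty$-toposes [Shu19], neither principle implies the other. Both hold in spaces.

The $\infty$-topos of parametrized spectra satisfies countable choice [AB, Section 2.2], and hence (SC). It violates (SW): the shifts of a nonzero spectrum, placed over the point, form an internal spectrum with $\infty$-connected levels.

The $\infty$-topos of sheaves on $[0,1]^2$ is hypercomplete, so it satisfies (SW). It contains an abelian group $A$ for which $\mathbb N\to K(A,2)$ is not connected [AB, Section 2.2], so (4.2) and (SC) fail. Our derivation of (4.2) used only a family of truncated spectra. Thus the uniform truncation bound in van Doorn's theorem cannot even be replaced by a bound depending on the point of the base.

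## 5 Spectral Sequences for Homology

In this section we assume no additional axioms.

The plan in [vD] requires the spectrification adjunction and a comparison of fiber and cofiber sequences of spectra. We avoid both. We build each sequence (3.1) at a single level of the prespectrum, chosen high enough for the Blakers–Massey theorem to apply. Different levels are compared only after passing to abelian groups, where no coherence problem arises.

### 5.1 The Parametrized Wedge

**Definition 5.1.** Let $P$ be a family of pointed types over a type $X$. Its *parametrized wedge* $\bigvee P\equiv\bigvee_{x:X}Px$ is the cofiber of the basepoint section $X\to(x:X)\times Px$. For $t\ge2$ we put
$$h_t(P):\equiv\pi_t\Big(\bigvee P\Big).$$

There are pointed maps $\iota_x:Px\to^*\bigvee P$. By the universal property of the pushout, composition with them is an equivalence
$$\Big(\bigvee P\to^*Z\Big)\simeq\big((x:X)\to(Px\to^*Z)\big).\tag{5.1}$$
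So we can define maps out of a wedge, and prove them equal, on the components $\iota_x$.

A *morphism* $(X,P)\to(X',P')$ consists of a map $u:X\to X'$ and pointed maps $f_x:Px\to^*P'(ux)$. It induces the map $\bigvee f$ with components $\iota_{ux}\circ f_x$. By (5.1) this is functorial. Naturality in this section refers to these morphisms.

Let $a:\bigvee\Omega P\to^*\Omega\bigvee P$ have components $\Omega\iota_x$. It is natural, since both sides of its naturality square have components $\Omega(\iota_{ux}\circ f_x)$. It induces natural homomorphisms
$$\alpha:h_t(\Omega P)\to h_{t+1}(P),\qquad\sigma:\equiv\alpha\circ h_t(\eta):h_t(P)\to h_{t+1}(\Sigma P).$$

**Lemma 5.2.** *Over a fixed type $X$:*

1. *$\bigvee$ preserves $n$-connected maps and $m$-connective types.*
2. *$\bigvee$ preserves cofiber sequences.*
3. *$h_t$ preserves sequential colimits.*
4. *The map $s:\bigvee\Sigma P\to^*\Sigma\bigvee P$ with components $\Sigma\iota_x$ is an equivalence.*

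*Proof.* Write $TP$ for the total space of $P$. A fiberwise pointed map $f:P\to Q$ commutes with the basepoint sections. By pasting pushouts, $\bigvee f$ is therefore the cobase change of $Tf$ along $TP\to\bigvee P$. Now (P1) gives the first half of (1). The second half is the case $Q=\mathbf 1$, since $\bigvee\mathbf 1$ is contractible.

For (2), the type $T(C_f)$ is the pushout of $X\leftarrow TP\to TQ$ by (P1). So $\bigvee Q\to\bigvee C_f$ is the cobase change of $TP\to X$ along $TP\to TQ\to\bigvee Q$. This composite equals $TP\to\bigvee P\to\bigvee Q$. The cobase change of $TP\to X$ along $TP\to\bigvee P$ is $\bigvee P\to\bigvee\mathbf 1\simeq\mathbf 1$. Hence $\bigvee Q\to\bigvee C_f$ is the cofiber of $\bigvee f$.

For (3), both steps in the definition of $\bigvee$, the total space and the cofiber of the map from $X$, commute with sequential colimits by (P1). Now use (P4).

For (4), let $Z$ be a pointed type. Under (5.1) and $\Sigma\dashv\Omega$, precomposition with $s$ on maps into $Z$ becomes the map
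$$\Big(\bigvee P\to^*\Omega Z\Big)\to\big((x:X)\to(Px\to^*\Omega Z)\big).$$
This is the equivalence (5.1). Since $Z$ was arbitrary, $s$ is an equivalence. ∎

### 5.2 The Stable Range

**Lemma 5.3.** *Let $m\ge2$ and $2\le t\le2m-2$.*

1. *If $P$ is $m$-connective, then $\sigma:h_t(P)\to h_{t+1}(\Sigma P)$ is an isomorphism.*
2. *If $P$ is $(m+1)$-connective, then $\alpha:h_t(\Omega P)\to h_{t+1}(P)$ is an isomorphism.*
3. *If $t\ge3$ and $f:P\to Q$ is a map of $m$-connective families over $X$, then the following sequence is exact:*
$$h_t(P)\to h_t(Q)\to h_t(C_f)\xrightarrow{\sigma^{-1}h_t(\delta)}h_{t-1}(P)\to h_{t-1}(Q).$$

*Proof.* (1) The composite $\Omega s\circ a\circ\bigvee\eta$ has components $\Omega\Sigma\iota_x\circ\eta=\eta\circ\iota_x$. So it is the map $\eta$ of the type $\bigvee P$. This type is $m$-connective and $s$ is an equivalence, so the claim follows from Freudenthal's theorem.

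(2) Let $\varepsilon:\Sigma\Omega P\to P$ be the counit, so that $\Omega\varepsilon\circ\eta=\mathrm{id}$. The map $\eta:\Omega P\to\Omega\Sigma\Omega P$ is surjective on homotopy groups in degrees at most $2m-1$. Therefore $\varepsilon$ is bijective on homotopy groups in degrees at most $2m$, and surjective in all degrees. By (P2) it is $2m$-connected, so $h_{t+1}(\varepsilon)$ is an isomorphism. Naturality of $\alpha$ gives
$$h_{t+1}(\varepsilon)\circ\sigma=\alpha\circ h_t(\Omega\varepsilon\circ\eta)=\alpha.$$
Now apply (1) to $\Omega P$.

(3) Let $g:A\to B$ be a map of $m$-connective pointed types. Then $g$ is $(m-2)$-connected and $A\to\mathbf 1$ is $(m-1)$-connected. By Blakers–Massey, the map from $A$ to the fiber of $B\to C_g$ is $(2m-3)$-connected, hence surjective on $\pi_t$. So $\pi_tA\to\pi_tB\to\pi_tC_g$ is exact.

All five terms of the Puppe sequence of $f$ are $m$-connective. By (P6) and Lemma 5.2, the preceding paragraph shows that
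$$h_t(P)\to h_t(Q)\to h_t(C_f)\to h_t(\Sigma P)\to h_t(\Sigma Q)$$
is exact. Use (1) in degree $t-1$ to rewrite the last two terms. ∎

The next lemma supplies the exact sequences of our couple.

**Lemma 5.4.** *Let $m\ge3$ and $3\le t\le2m-2$. For every family of pointed types $P$ there is a natural exact sequence*
$$h_t(P\langle m+1\rangle)\to h_t(P\langle m\rangle)\to h_t(K(\pi_mP,m))\to h_{t-1}(P\langle m+1\rangle)\to h_{t-1}(P\langle m\rangle).$$

*Proof.* Let $Cx$ be the cofiber of $(Px)\langle m+1\rangle\to(Px)\langle m\rangle$. It is $m$-connective. Lemma 5.3(3) over the base $\mathbf 1$ shows that $\pi_m((Px)\langle m\rangle)\to\pi_m(Cx)$ is an isomorphism, and that $\pi_v(Cx)=0$ for $m<v\le2m-2$.

By (P5), the isomorphism $\pi_m(Cx)\cong\pi_m(Px)$ is induced by a unique pointed map
$$c_x:Cx\to^*K(\pi_m(Px),m).$$
By (P2) this map is $(2m-2)$-connected. Hence $h_t(c)$ is an isomorphism, and Lemma 5.3(3) over $X$ gives the sequence.

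A morphism $(X,P)\to(X',P')$ gives commuting squares of connective covers. By (P6) it gives maps $Cx\to C'(ux)$ and commuting ladders of Puppe sequences. The squares involving $c$ and $c'$ commute on $\pi_m$, so they commute by (P5). Together with naturality of $\sigma$, this proves naturality of the sequence. ∎

**Lemma 5.5.** *Let $A_0\to A_1\to\cdots$ be families of abelian groups over $X$ with colimit $A$. For $m,t\ge2$ the canonical map*
$$\operatorname{colim}_lh_t(K(A_l,m))\to h_t(K(A,m))$$
*is an isomorphism.*

*Proof.* By (P5) the maps $K(A_lx,m)\to K(Ax,m)$ form a cocone. By (P4) the induced map from the colimit is an isomorphism on all homotopy groups. It is a map of connected types, so it is $n$-connected for every $n$. Apply parts (1) and (3) of Lemma 5.2. ∎

### 5.3 Construction of the Spectral Sequences

**Definition 5.6.** For a family of prespectra $Y$ over $X$, let $\bigvee Y$ be the prespectrum with levels $\bigvee Y_k$ and structure maps $a\circ\bigvee e_k$. The *parametrized homology* of $X$ is
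$$H_n(X;Y):\equiv\pi_n\Big(\bigvee Y\Big)=\operatorname{colim}_kh_{n+k}(Y_k),$$
where the transition maps are $\alpha\circ h_{n+k}(e_k)$. For a family of abelian groups we put $H_n(X;A):\equiv H_n(X;HA)$.

This is the unreduced homology proposed in [vD, Section 5.5]. For constant $Y$ the levels of $\bigvee Y$ are $X_+\wedge Y_k$. Lemma 5.3(2) gives natural isomorphisms
$$H_p(X;A)\cong h_{p+m}(K(A,m))\qquad\text{for }m\ge|p|+2.\tag{5.2}$$
In particular $H_p(X;A)=0$ for $p<0$.

In the statements below we use the customary indices $(p,q)$, where $p=n-q$. The differential $d^r$ then has degree $(-r,r-1)$.

**Theorem 5.7** (Atiyah–Hirzebruch spectral sequence for homology). *For every type $X$ and every family of prespectra $Y$ over $X$ there is a strongly convergent spectral sequence*
$$E^2_{p,q}=H_p(X;\lambda x.\,\pi_q(Yx))\Rightarrow H_{p+q}(X;Y),$$
*natural in $(X,Y)$. The filtration of $H_n(X;Y)$ has the form*
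$$0=\mathcal F_{n+1}\subseteq\mathcal F_n\subseteq\mathcal F_{n-1}\subseteq\cdots,$$
*and its union is the whole group. If there is an integer $c$ with $\pi_q(Yx)=0$ for all $x$ and all $q<c$, then the convergence is finite.*

*Proof.* We construct a bounded exact couple, indexed by $(n,q)$ as in Section 3.

**Step 1: the groups $D$.** For $k\le l$ define families $Y_{k,l}$ and maps $e_{k,l}:Y_{k,l}\to Y_{k,l+1}$ by
$$Y_{l,l}:\equiv Y_l,\qquad e_{l,l}:\equiv e_l,$$
and, for $k<l$,
$$Y_{k,l}:\equiv\Omega Y_{k+1,l},\qquad e_{k,l}:\equiv\Omega e_{k+1,l}.$$
Thus $Y_{k,l}=\Omega^{l-k}Y_l$. These are the terms of the usual formula for spectrification, but we will not form their colimit as types. Instead, for $2-n\le k\le l$, put
$$T^{n,q}_{k,l}:\equiv h_{n+k}(Y_{k,l}\langle q+k\rangle).$$
There are three kinds of homomorphisms between these groups:

- $T^{n,q}_{k,l}\to T^{n,q}_{k,l+1}$, induced by $e_{k,l}$;
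- $T^{n,q}_{k,l}\to T^{n,q}_{k+1,l}$ for $k<l$, given by (2.1) followed by $\alpha$;
- $T^{n,q+1}_{k,l}\to T^{n,q}_{k,l}$, induced by the map of covers.

They commute with each other, by naturality of $\alpha$ and the properties of covers in Section 2.2. Define
$$T^{n,q}_k:\equiv\operatorname{colim}_lT^{n,q}_{k,l},\qquad D_{n,q}:\equiv\operatorname{colim}_kT^{n,q}_k.$$
The maps of the third kind induce $i:D_{n,q+1}\to D_{n,q}$.

By Lemma 5.3(2), with $m=q+k$ and $t=n+k$, the maps of the second kind are isomorphisms when $q+k\ge|n-q|+2$. Therefore
$$T^{n,q}_k\xrightarrow{\ \cong\ }D_{n,q}\qquad\text{whenever }q+k\ge|n-q|+2.\tag{5.3}$$

**Step 2: the exact sequences.** Fix $(n,q)$ and put
$$p:\equiv n-q,\qquad m:\equiv|p|+3,\qquad k:\equiv m-q,\qquad t:\equiv n+k=p+m.$$
Then $3\le t\le2m-2$. Apply Lemma 5.4 to $Y_{k,l}$ for each $l\ge k$. By naturality, these exact sequences form a sequence in $l$. Sequential colimits of abelian groups are exact, so we obtain an exact sequence
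$$T^{n,q+1}_k\to T^{n,q}_k\to\operatorname{colim}_lh_t(K(\pi_mY_{k,l},m))\to T^{n-1,q+1}_k\to T^{n-1,q}_k.$$

Our choice of $k$ satisfies the condition in (5.3) for all four outer terms. They are thus the groups $D$ occurring in (3.1), and the two outer maps are $i$.

For the middle term, note that
$$\operatorname{colim}_l\pi_m(Y_{k,l}\,x)\cong\operatorname{colim}_l\pi_{q+l}(Y_l\,x)=\pi_q(Yx).$$
By Lemma 5.5 and (5.2), the middle term is
$$h_{p+m}(K(\pi_qY,m))\cong H_p(X;\pi_qY).$$
We take this group as $E_{n,q}$, which completes the exact couple.

Every map used is natural in $(X,Y)$, and $k$ depends only on $(n,q)$. So the exact couple is a functor of $(X,Y)$.

**Step 3: the abutment.** For fixed $k$ and $l$ we have $Y_{k,l}\langle q+k\rangle=Y_{k,l}$ as soon as $q\le-k$. Interchanging colimits of abelian groups gives
$$G_n\cong\operatorname{colim}_{k\le l}h_{n+k}(Y_{k,l}).$$
The pairs $(k,k)$ are cofinal. The map from position $(k,k)$ to position $(k+1,k+1)$ passes through $(k,k+1)$, and it is $\alpha\circ h_{n+k}(e_k)$. Hence $G_n\cong H_n(X;Y)$, naturally.

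**Step 4: convergence.** By Lemma 5.2(1), the wedge of $Y_{k,l}\langle q+k\rangle$ is $(q+k)$-connective. So $T^{n,q}_{k,l}=0$ for $q>n$, and the couple is bounded with $b_n=n$. Lemma 3.3 gives strong convergence and $\mathcal F_{n+1}=0$.

If $\pi_qY=0$ for $q<c$, then $E_{n,q}=0$ for all $n$ and all $q<c$. By exactness the couple is stable with $a_n=c$, so it converges finitely. ∎

For pointed $X$, van Doorn's *parametrized smash* $(x:X)\wedge Px$ is the cofiber of $\iota_{x_0}:Px_0\to\bigvee P$. Let $\nabla:X\vee X\to X$ be the fold map. By the flattening lemma and (P1), the wedge of $P\circ\nabla$ is the pushout of $\bigvee P\leftarrow Px_0\to\bigvee P$. So the parametrized smash is also the cofiber of the map $\bigvee P\to\bigvee(P\circ\nabla)$ induced by the left inclusion.

We use this description to make $(x:X)\wedge Yx$ a prespectrum, namely the levelwise cofiber of $\bigvee Y\to\bigvee(Y\circ\nabla)$. Its homotopy groups are the reduced homology groups $\tilde H_n(X;Y)$.

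**Corollary 5.8.** *For every pointed type $X$ and every family of prespectra $Y$ over $X$ there is a strongly convergent spectral sequence*
$$E^2_{p,q}=\tilde H_p(X;\lambda x.\,\pi_q(Yx))\Rightarrow\tilde H_{p+q}(X;Y).$$

*Proof.* By cofinality, the homotopy groups of a prespectrum $M$ are $\operatorname{colim}_k\pi^s_{n+k}(M_k)$, where $\pi^s$ denotes stable homotopy groups. These form a homology theory [Gra, Section 2], so they take a cofiber sequence whose first map has a retraction to a short exact sequence. The fold map provides such a retraction here. Thus $\tilde H_n(X;Y)$ is the cokernel of the split injection
$$H_n(X;Y)\to H_n(X\vee X;Y\circ\nabla).$$
By functoriality, the exact couple of $(X,Y)$ is a direct summand of that of $(X\vee X,Y\circ\nabla)$. The quotient is a bounded exact couple with the required second page and abutment. ∎

**Theorem 5.9** (Serre spectral sequence for homology). *Let $F$ be any family of types over a type $B$, and let $Y$ be any family of prespectra over $(b:B)\times Fb$. There is a natural, strongly convergent spectral sequence*
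$$E^2_{p,q}=H_p\big(B;\lambda b.\,H_q(Fb;\lambda y.\,Y(b,y))\big)\Rightarrow H_{p+q}((b:B)\times Fb;Y).$$
*The convergence is finite if the homotopy groups of all $Y(b,y)$ vanish below a common degree.*

*Proof.* Apply Theorem 5.7 to the family of prespectra $Mb:\equiv\bigvee_{y:Fb}Y(b,y)$. By definition $\pi_q(Mb)=H_q(Fb;\lambda y.\,Y(b,y))$, so the second page is as stated.

To identify the abutment, consider the map
$$\bigvee_{(b,y)}Y_k(b,y)\to^*\bigvee_{b:B}\ \bigvee_{y:Fb}Y_k(b,y)$$
with components $\iota_b\circ\iota_y$. Under (5.1), precomposition with it is uncurrying, so it is an equivalence. It commutes with the structure maps, because both composites have components $\Omega(\iota_b\circ\iota_y)\circ e_k$. Its naturality is checked on components in the same way. Hence $H_n(B;M)\cong H_n((b:B)\times Fb;Y)$.

Suppose that $\pi_q(Y(b,y))=0$ for $q<c$. Theorem 5.7 over $Fb$ shows that $\pi_n(Mb)=0$ for $n<c$. So the convergence is finite. ∎

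## 6 Applications of the Spectral Sequences

Naturality and the absence of bounds on the coefficients give the following comparison results.

**Corollary 6.1.** *Let $Y$ be any prespectrum.*

1. *If a map $X\to X'$ induces isomorphisms on $H_*(-;\pi_qY)$ for every $q$, then it induces isomorphisms on $H_*(-;Y)$.*
2. *If a fiberwise map $Fb\to F'b$ over $B$ induces isomorphisms on $H_*(-;Y)$ for every $b$, then so does the map of total spaces.*

*Proof.* Theorems 5.7 and 5.9 give maps of exact couples that are isomorphisms on $E$. In both couples $D_{n,q}=0$ for $n<q$. Apply the five lemma to
$$E_{n+1,q}\to D_{n,q+1}\to D_{n,q}\to E_{n,q}\to D_{n-1,q+1}.$$
By induction on $n-q$, the maps are isomorphisms on all $D_{n,q}$, and hence on the abutments. ∎

**Example 6.2.** Let $Y$ be the sphere prespectrum. For every type $X$ we obtain a finitely convergent spectral sequence
$$H_p(X;\pi_q^s)\Rightarrow\pi^s_{p+q}(X_+).$$
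This basic case lies outside the truncated setting proposed in [vD].

**Example 6.3.** Define the homology of a group $G$ to be that of $K(G,1)$, viewing a $G$-module $A$ as a family of abelian groups over $K(G,1)$. For an extension $N\to G\to Q$, the fiber of $K(G,1)\to K(Q,1)$ is $K(N,1)$. Theorem 5.9 gives the Lyndon–Hochschild–Serre spectral sequence
$$H_p(Q;H_q(N;A))\Rightarrow H_{p+q}(G;A).$$
Here it matters that the coefficients may vary over the total space.

## Conclusion

The truncatedness hypothesis behaves differently in the two theories. In homology it can be dropped entirely, because the parametrized wedge preserves connectivity over any base. In cohomology, dependent products can lose connectivity, and conditional convergence for arbitrary coefficients is equivalent to (SW) together with (SC).

We have not proved a universal coefficient theorem, which would be needed to express the second pages in terms of integral homology. We also do not know whether dependent choice can be omitted from the last assertion of Theorem 4.6.
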